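# Plactic centralizers of powers stabilize: the Sagan–Wilson conjecture with the optimal exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C(u)$ be the centralizer of a word $u$ in the plactic monoid. Sagan and Wilson conjectured that $C(u^k)$ is independent of $k$ for large $k$. Sagan and Zhao conjectured that $k\ge m$ suffices when the letters of $u$ are exactly $1,\dots,m$. We prove both conjectures in a stronger form: if $u$ has $d$ distinct letters, then $C(u^k)$ is constant for $k\ge\max(1,d-1)$. This bound is optimal for every $d$. The proof adapts the left-smash description of periodic infinite Young tableaux, due to Herden et al., to insertion tableaux and makes it uniform.

## 1. Introduction

Let $P(z)$ and $Q(z)$ be the insertion and recording tableaux of a word $z$ over the positive integers. Write $z\equiv z'$ for Knuth equivalence, that is, for $P(z)=P(z')$. The *plactic centralizer* of $u$ is
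$$C(u)=\{w: uw\equiv wu\}.$$
For $K\ge1$, call $u$ *$K$-stable* if $C(u^k)=C(u^K)$ for all $k\ge K$. Call $u$ *$m$-packed* if its set of letters is $[m]=\{1,\dots,m\}$.

**Conjecture A** (Sagan–Wilson [SW, Conjecture 7.2]). Every word is $K$-stable for some $K$.

**Conjecture B** (Sagan–Zhao [SZ, §3]). Every $m$-packed word is $m$-stable.

### Previous results

Sagan and Wilson [SW] proved that a single letter is $1$-stable. Sagan and Zhao [SZ] proved that:

- words over $\{1,2\}$ are $1$-stable;
- the word $m(m-1)\cdots1$ is $1$-stable;
- permutations of $[m]$ are $m$-stable.

They also gave computer evidence for Conjecture B when $m=3,4$. Defant [D] settled two other conjectures from [SW], which do not concern stability. To my knowledge, Conjecture A was open even for general words on three letters.

### New results

**Theorem 1.** Let $u$ be a nonempty word with $d$ distinct letters. If $w\in C(u^p)$ for some $p\ge1$, then $w\in C(u^k)$ for every $k\ge d-1$. Hence $u$ is $\max(1,d-1)$-stable. For $u=12\cdots d$ this bound cannot be lowered.

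This proves Conjectures A and B, and it improves the known bound even for permutations. The bound does not depend on the length of $u$ or on the values of its letters. There is no restriction on the letters of $w$.

Theorem 1 comes from a structure theorem. For semistandard tableaux $A$ and $B$, let $A\oplus B$ be the tableau whose $i$th row is the multiset union of the $i$th rows of $A$ and $B$. Let $\operatorname{Key}(u)$ be the tableau whose $j$th column consists of the letters that occur at least $j$ times in $u$.

**Theorem 2.** Let $u$ be a nonempty word with $d$ distinct letters. Suppose that $wu^p\equiv v^pw$ for some words $v,w$ and some $p\ge1$. Then for every $k\ge d-1$,
$$P(wu^{k+1})=P(wu^k)\oplus\operatorname{Key}(u),\qquad P(v^{k+1}w)=P(v^kw)\oplus\operatorname{Key}(u),$$
and $wu^k\equiv v^kw$.

Sagan and Zhao [SZ, §3] proved the first formula when $w$ is empty, $u$ is a permutation of $[d]$, and $k\ge d$.

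### The idea

Herden et al. [H] study jeu de taquin (jdt) on standard tableaux with $l$ infinite rows. Their key observation is that sliding paths eventually become horizontal. As a result, every periodic or pre-periodic tableau consists of a finite *head* followed by repeated *left smashes* of a single block [H, Theorems 4.5 and 4.13]. The left smash is the row-wise union $\oplus$, applied after shifting the entries of the second tableau.

This is relevant to centralizers because deleting the first letter of a word acts on its recording tableau by jdt. So $Q(wuuu\cdots)$ is pre-periodic, and $P(wu^k)$ should eventually grow by smashing with a fixed tableau. Unlike the plactic product, $\oplus$ is cancellative. A relation at a high power can therefore be carried down to lower powers, until one reaches the head.

The difficulty is that the length of the head depends on $w$. For $u=1$ and $w=2^N$, the first formula of Theorem 2 holds only for $k\ge N$. We show that a commutation relation forces the head to end within $d-1$ periods.

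Sections 2–5 prove this directly, without using the theorems of [H]. Section 6 proves optimality. Section 7 returns to infinite tableaux and gives the optimal bound on the head in the structure theorem of [H].

## 2. Trajectories

It is convenient to allow arbitrary integers as letters. For a set $S$, let $|z|_S$ be the number of letters of $z$ that lie in $S$.

Fix a finite interval $I$ of integers. For subsets $R=\{r_1<\dots<r_i\}$ and $S=\{s_1<\dots<s_i\}$ of $I$ of the same size, write $R\le S$ if $r_j\le s_j$ for all $j$. In that case $S$ is reached from $R$ by at most $|I|^2$ *moves*. A move replaces an element $j$ of the current set by $j+1$, provided $j+1$ is not already in the set. (Move the largest element first.)

A *trajectory from $R$* on the word $z=z_1\cdots z_t$ is a chain
$$R\le X_1\le\dots\le X_t$$
of subsets of $I$. It *collects* the letter $z_s$ if $z_s\in X_s$, and its *score* is the number of letters collected. Define
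$$F^I_R(z)=\text{the maximum score of a trajectory from }R\text{ on }z,$$
$$D^I_R(z)=\max_{S\ge R}|z|_S .$$
We omit $I$ when it is fixed. For a letter $c$ and words $y,z$, the definition gives
$$F_R(z)\le F_R(zc)\le F_R(z)+1, \tag{1}$$
$$F_R(yz)\ge |y|_R+F_R(z). \tag{2}$$
For (2), let the trajectory stay at $R$ while it reads $y$.

The numbers $F_R$ are entries of the tropical representation of the plactic monoid found by Johnson and Kambites. We use the following two facts.

- **(K)** If $z\equiv z'$, then $F^I_R(z)=F^I_R(z')$.
- **(G)** Put $g_{i,n}=F^{[n]}_{[i]}$ for $1\le i\le n$. If $z$ has positive letters, then $g_{i,n}(z)$ is the number of entries $\le n$ in the first $i$ rows of $P(z)$.

These are [JK, Lemmas 2.2, 2.4 and 2.7], combined with the standard fact that deleting the letters outside an interval preserves Knuth equivalence. Fact (G) is a form of Greene's theorem.

The counts in (G) determine a tableau, and they are additive under $\oplus$. For $\operatorname{Key}(u)$, the count is the sum of the $i$ largest multiplicities in $u$ among the letters $1,\dots,n$. This sum is $D^{[n]}_{[i]}(u)$.

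## 3. A running-maximum recursion

The next lemma is a discrete version of the description of Pitman transforms by minors (see [BBO]). The method of proof, lifting to totally nonnegative matrices, is standard (see also [NY]). We give the full argument.

Write $Ja$ for $J\cup\{a\}$, and similarly $Jb$ and $Jab$.

**Lemma 3.** Let $J\subseteq I$, and let $a<b$ be elements of $I\setminus J$. Put
$$M=F_{Ja}-F_{Jb},\qquad H=F_J+F_{Jab}-2F_{Jb}.$$
Then for every word $z$ and letter $c$,
$$M(zc)=\max\{M(z),\,H(zc)\}.$$

*Proof.* Translate the letters so that $I=[n]$, and put $i=|J|+1\le n-1$.

*Step 1: scores as degrees of minors.* Let $E_j$ be the $n\times n$ identity matrix with an extra $1$ in position $(j,j+1)$. Its minor with rows $R$ and columns $S$ equals $1$ if $S=R$ or if $S$ arises from $R$ by the move $j\to j+1$. Otherwise this minor is $0$. Put
$$U=(E_1\cdots E_{n-1})^{n^2}.$$
By Cauchy–Binet, the $(R,S)$ minor of $U$ is positive if $R\le S$ and zero otherwise. The same holds for each $UE_j$.

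Let $q$ be an indeterminate. Let $G_c$ be the diagonal matrix with $q$ in position $c$ and $1$ in the other diagonal positions. If $c\notin I$, let $G_c$ be the identity. Define
$$Y(z)=U\,G_{z_1}U\,G_{z_2}U\cdots G_{z_t}U.$$
For a matrix $Y$, let $\Delta_R(Y)$ be its minor on the rows $R$ and the last $|R|$ columns, with $\Delta_\varnothing=1$.

By Cauchy–Binet, $\Delta_R(Y(z))$ is a sum over the trajectories from $R$, each contributing a positive multiple of $q^{\text{score}}$. The same is true of $\Delta_R(Y(z)E_j)$. Hence
$$\deg\Delta_R(Y(z))=\deg\Delta_R(Y(z)E_j)=F_R(z). \tag{3}$$

Pass from $Y(z)$ to $Y(zc)$ by multiplying on the right by $G_c$ and then by the factors $E_j$ of $U$, one at a time. All minors of these factors have nonnegative coefficients, and their principal minors are $1$ or $q$. So during this passage each $\Delta_R$ remains a nonzero polynomial with nonnegative coefficients, and its degree never decreases.

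*Step 2: the effect of one factor.* Consider the ratio $\rho=\Delta_{Ja}/\Delta_{Jb}$. Right multiplication by $G_c$ does not change $\rho$. Right multiplication by $E_j$ adds column $j$ to column $j+1$, so it does not change $\rho$ unless $j=n-i$.

Let $Y'=YE_{n-i}$. For $|R|=i$ we have
$$\Delta_R(Y')=\Delta_R(Y)+\Delta^*_R(Y),$$
where $\Delta^*_R$ is defined like $\Delta_R$ but with column $n-i$ in place of column $n-i+1$. Apply the Desnanot–Jacobi identity to the submatrix of $Y$ on the rows $Jab$ and the last $i+1$ columns. It gives
$$\Delta^*_{Ja}\Delta_{Jb}-\Delta_{Ja}\Delta^*_{Jb}=\Delta_J\Delta_{Jab}.$$
Therefore
$$\rho(Y')=\rho(Y)+\frac{\Delta_J(Y)\,\Delta_{Jab}(Y)}{\Delta_{Jb}(Y)\,\Delta_{Jb}(Y')}. \tag{4}$$
Both summands are rational functions with positive leading coefficient. So the degree of their sum is the larger of their degrees.

*Step 3: comparing degrees.* Applying (4) along the passage from $Y(z)$ to $Y(zc)$ gives $M(zc)\ge M(z)$. Applying (4) with $Y=Y(zc)$ and using (3) gives $M(zc)\ge H(zc)$.

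It remains to show that $M(zc)>M(z)$ implies $M(zc)\le H(zc)$. If $M(zc)>M(z)$, then (1) forces $F_{Jb}(zc)=F_{Jb}(z)$. So $\deg\Delta_{Jb}$ is constant along the passage. Every term added in (4) along the passage then has degree at most
$$F_J(zc)+F_{Jab}(zc)-2F_{Jb}(zc)=H(zc).$$
One of these terms has degree $M(zc)$, so $M(zc)\le H(zc)$. ∎

The following consequence is the point at which commutation is used.

**Lemma 4.** If $zx\equiv yz$, then for every $R\subseteq I$,
$$F_R(zx)\ge F_R(z)+D_R(x).$$

*Proof.* By Lemma 3, the difference $F_{Ja}-F_{Jb}$ never decreases when a letter is appended. Let $S\ge R$. Summing along a sequence of moves from $R$ to $S$ shows that $F_R-F_S$ never decreases either. Together with (K) and (2), this gives
$$F_R(zx)-F_R(z)\ \ge\ F_S(zx)-F_S(z)\ =\ F_S(yz)-F_S(z)\ \ge\ |y|_S .$$
Knuth equivalence preserves the multiplicity of each letter, so $|y|_S=|x|_S$. Now maximize over $S$. ∎

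## 4. The head of a periodic word

Fix a word $u$ of length $L\ge1$. Let $\pi_t$ be the prefix of length $t$ of $uuu\cdots$, and put
$$f^I_R(t)=F^I_R(\pi_t).$$
Let $d(I)$ be the number of distinct letters of $u$ that lie in $I$, and let $\delta(I)=\max(0,d(I)-1)$.

**Proposition 5.** For every finite interval $I$, every $R\subseteq I$ and every $t\ge\delta(I)L$,
$$f^I_R(t+L)=f^I_R(t)+D^I_R(u).$$

*Proof.* Write $D_R=D^I_R(u)$. We first note that
$$kD_R\le f_R(kL)\le kD_R+|I|^2L. \tag{5}$$
The lower bound comes from a constant trajectory. For the upper bound, a trajectory changes its set at most $|I|^2$ times, and it collects at most $D_R$ letters from any copy of $u$ on which it is constant.

Call a function $f$ *steady from $T$* if $f(t+L)-f(t)$ is independent of $t$ for $t\ge T$. If $f_R$ is steady from some point, then by (5) this difference is $D_R$. So it suffices to show that $f^I_R$ is steady from $\delta(I)L$.

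We use induction on $|I|$. If $R=\varnothing$ or $R=I$, then $f_R(t)=|\pi_t|_R$, which is steady from $0$. This covers $|I|\le1$. Now let $I=[a,b]$ with $a<b$, and let $0<i=|R|<|I|$. Put $I^+=[a+1,b]$ and $I^-=[a,b-1]$.

In four cases, the problem reduces to a smaller interval.

**(i) $a\notin R$.** No set $X\ge R$ contains $a$. So $f^I_R=f^{I^+}_R$.

**(ii) $b\in R$.** Every set $X\ge R$ contains $b$. So $f^I_R(t)=|\pi_t|_{\{b\}}+f^{I^-}_{R\setminus\{b\}}(t)$.

**(iii) $a$ does not occur in $u$.** Let $\varphi(X)\subseteq I^+$ be the componentwise maximum of $X$ and $\{a+1,\dots,a+i\}$. The map $\varphi$ preserves order, $\varphi(X)\ge X$, and $\varphi(X)\supseteq X\setminus\{a\}$. So $\varphi$ turns a trajectory from $R$ into a trajectory from $\varphi(R)$ without lowering its score. Conversely, every trajectory from $\varphi(R)$ is a trajectory from $R$. Hence $f^I_R=f^{I^+}_{\varphi(R)}$.

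**(iv) $b\notin R$, and $b$ does not occur in $u$.** Replace each $X$ by its componentwise minimum with $\{b-i,\dots,b-1\}$. This map preserves order, fixes $R$, and keeps every element of $X\setminus\{b\}$. Hence $f^I_R=f^{I^-}_R$.

Since $\delta(I^\pm)\le\delta(I)$, induction settles these four cases.

In the remaining case, $R=Ja$ with $a,b\notin J$, and both $a$ and $b$ occur in $u$. Put $e=d(I)\ge2$ and $T=(e-2)L$. Then $\delta(I^\pm)L=T$ and $\delta(I)L=T+L$.

Identity (i) applies to $J$, and identity (ii) applies to $Jb$ and $Jab$. (These two identities also hold for the empty and the full set, respectively.) By induction, $f_J$, $f_{Jb}$ and $f_{Jab}$ are steady from $T$. Put
$$m=f_{Ja}-f_{Jb},\qquad h=f_J+f_{Jab}-2f_{Jb}.$$
There is a constant $\gamma$ such that $h(t+L)=h(t)+\gamma$ for all $t\ge T$. By Lemma 3, for $t>T$,
$$m(t)=\max\{m(T),\mu(t)\},\qquad\text{where }\ \mu(t)=\max_{T<s\le t}h(s). \tag{6}$$
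It suffices to show that $m$ is steady from $T+L$.

If $\gamma\le0$, then $\mu(t)=\mu(T+L)$ for all $t\ge T+L$. So $m$ is constant from $T+L$ on.

Suppose $\gamma>0$. For $t\ge T+L$ we have $\mu(t)=\max_{t-L<s\le t}h(s)$, and therefore
$$\mu(t+L)=\mu(t)+\gamma\qquad(t\ge T+L). \tag{7}$$
By (6) and (7), $m(kL)/k\to\gamma$. Comparing with (5) gives $\gamma=D_{Ja}-D_{Jb}$.

Lemma 4, with $z=u^{e-2}$ and $x=y=u$, gives $f_{Ja}(T+L)\ge f_{Ja}(T)+D_{Ja}$. Since $f_{Jb}$ is steady from $T$, we also have $f_{Jb}(T+L)=f_{Jb}(T)+D_{Jb}$. Subtracting,
$$m(T+L)\ge m(T)+\gamma>m(T).$$
By (6), this means $\mu(T+L)>m(T)$. As $\mu$ is nondecreasing, $m(t)=\mu(t)$ for all $t\ge T+L$. By (7), $m$ is steady from $T+L$. ∎

## 5. Proof of Theorem 2 and of stability

Assume that $wu^p\equiv v^pw$. Then each letter has the same multiplicity in $u$ as in $v$. Fix $1\le i\le n$, take $I=[n]$, and put
$$g=g_{i,n},\qquad D=D_{[i]}(u)=D_{[i]}(v).$$
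Every $i$-subset $S$ of $[n]$ satisfies $S\ge[i]$, so $D_S(u)\le D$.

**Upper bound.** Splitting a trajectory at the end of $w$ gives
$$g(wu^k)=\max_S\bigl(A_S+F_S(u^k)\bigr).$$
Here $S$ ranges over the $i$-subsets of $[n]$, and $A_S$ is the best score on $w$ of a trajectory whose sets are all $\le S$. In particular, $A_S$ does not depend on $k$.

For $k\ge d-1$, Proposition 5 gives $F_S(u^{k+1})=F_S(u^k)+D_S(u)$. Hence
$$g(wu^{k+1})-g(wu^k)\le D\qquad(k\ge d-1). \tag{8}$$

**Lower bound.** The word $z=wu^k$ satisfies
$$zu^p=wu^pu^k\equiv v^pwu^k=v^pz.$$
By Lemma 4,
$$g(wu^{k+p})-g(wu^k)\ge pD.$$
For $k\ge d-1$, the left side is a sum of $p$ consecutive increments, each at most $D$ by (8). So each increment equals $D$:
$$g(wu^{k+1})=g(wu^k)+D\qquad(k\ge d-1). \tag{9}$$

**The other side.** Let $z^*$ be obtained from $z$ by reversing it and replacing each letter $c$ by $n+1-c$. This operation reverses products. It interchanges the two Knuth relations, so it preserves $\equiv$. Reversing and reflecting trajectories in the same way shows that $g(z^*)=g(z)$. Also $D_{[i]}(v^*)=D$, and $v^*$ has $d$ distinct letters.

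The hypothesis becomes $w^*(v^*)^p\equiv(u^*)^pw^*$. The proof of (9) did not use positivity of the letters, so it applies to this relation. It gives
$$g(v^{k+1}w)=g(v^kw)+D\qquad(k\ge d-1). \tag{10}$$

**Conclusion.** Equations (9) and (10) hold for all $1\le i\le n$. By (G) and the remarks following it, they are exactly the two $\oplus$ formulas of Theorem 2.

They also show that $g(wu^k)-g(v^kw)$ is independent of $k$ for $k\ge d-1$. This difference vanishes at every multiple of $p$, because $wu^{jp}\equiv v^{jp}w$ for all $j$. So it vanishes for all $k\ge d-1$. By (G), $wu^k\equiv v^kw$ for these $k$. This proves Theorem 2. ∎

Taking $v=u$ gives
$$C(u^k)=\bigcup_{p\ge1}C(u^p)\qquad\text{for all }k\ge\max(1,d-1).$$
This is the stability assertion of Theorem 1.

**Corollary 6.** Let $u$ and $v$ be nonempty words with $d$ and $d'$ distinct letters.

1. If $u^p\equiv v^p$ for some $p\ge1$, then $u^k\equiv v^k$ for all $k\ge d-1$.
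2. If some positive powers of $u$ and $v$ commute, then $u^k$ and $v^{k'}$ commute for all $k\ge d-1$ and $k'\ge d'-1$.

*Proof.* For the first statement, take $w$ empty in Theorem 2. For the second, apply the stability assertion to $u$ and then to $v$. ∎

## 6. The exponent is optimal

For $d\le2$ the bound in Theorem 1 is $1$, so there is nothing to prove. The next proposition completes the proof of Theorem 1. For $d=4$, the example appears in [SZ, §3].

**Proposition 7.** Let $d\ge3$, $u=12\cdots d$, and $w=d\,12\cdots(d-1)$. For $k\ge1$, we have $w\in C(u^k)$ if and only if $k\ge d-1$.

*Proof.* Let $1\le k\le d-2$. The word $wu^k$ contains the strictly decreasing subsequence $d,d-1,\dots,d-k-1$, of length $k+2$. On the other hand,
$$u^kw=u^{k-1}\cdot(u\,d)\cdot(12\cdots(d-1))$$
is a concatenation of $k+1$ weakly increasing words. So it has no strictly decreasing subsequence of length $k+2$. By Schensted's theorem, $P(wu^k)$ and $P(u^kw)$ have different numbers of rows.

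Now let $k\ge d-1$, and let $z$ be either $wu^k$ or $u^kw$. Then $z$ consists of $k+1$ blocks, each a permutation of $[d]$. By (G), it suffices to show that in both cases
$$g_{i,n}(z)=i(k+1+n-i)\qquad(1\le i\le n\le d).$$
This is clear for $i=n$. Let $i<n$, so that $i\le k$.

View a trajectory as $i$ particles, where particle $j$ is the $j$th smallest element of the current set. Particle $j$ moves weakly upward within $[j,\,n-i+j]$. To collect $r$ letters from one block, it must rise by at least $r-1$ within that block. So it collects at most $(k+1)+(n-i)$ letters in total. This gives the upper bound.

For equality, start the particles at $1,\dots,i$ and choose $i$ consecutive blocks equal to $u$. In these blocks let the particles $i,i-1,\dots,1$ climb in turn, one particle per block. Particle $j$ climbs from $j$ to $n-i+j$ and collects all $n-i+1$ letters on the way. In every other block it stays fixed and collects one letter. No two particles meet, and each collects $k+1+n-i$ letters. ∎

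## 7. The head of a periodic infinite tableau

Let $T$ be a standard tableau with $l$ infinite rows. The map jdt deletes the entry $1$, slides, and subtracts $1$ from every entry. Theorem 4.5 of [H] implies that if $\operatorname{jdt}^L(T)=T$, then the entries $t$ and $t+L$ lie in the same row for all sufficiently large $t$. Proposition 5 gives a uniform threshold.

**Theorem 8.** If $\operatorname{jdt}^L(T)=T$, then $t$ and $t+L$ lie in the same row of $T$ for every $t>(l-1)L$. Thus $T$ consists of a head with $(l-1)L$ boxes, followed by repeated left smashes of one block with $L$ boxes. For each $l\ge2$, the factor $l-1$ cannot be replaced by $l-2$.

*Proof.* Let $r_t$ be the row of $T$ containing $t$. Put $z_t=l+1-r_t$ and $y_t=z_1\cdots z_t$. We first show that $Q(z_1z_2\cdots)=T$.

Since $T$ is standard, the multiplicities of $1,\dots,l$ in $y_t$ are weakly increasing. Hence $|y_s|_X\le|y_s|_{X'}$ whenever $X\le X'$ in $[l]$. By summation by parts, the score of a trajectory $X_1\le\dots\le X_t$ on $y_t$ is
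$$|y_t|_{X_t}-\sum_{s<t}\bigl(|y_s|_{X_{s+1}}-|y_s|_{X_s}\bigr)\ \le\ |y_t|_{X_t}.$$
So the constant trajectory $\{l-i+1,\dots,l\}$ is optimal among trajectories of $i$-sets. By (G), the shape of $P(y_t)$ is the shape occupied by $1,\dots,t$ in $T$. This proves $Q(z_1z_2\cdots)=T$.

Schützenberger's identity states that
$$\operatorname{jdt}Q(z_1z_2\cdots)=Q(z_2z_3\cdots).$$
For finite words, see [S, §3.9] and standardize. The identity passes to infinite words because jdt is compatible with restriction to the smallest entries; compare [RS].

By [H, Theorem 4.5], there is an $N$ such that $z_{NL+1}z_{NL+2}\cdots=uuu\cdots$ for some word $u$ of length $L$ over $[l]$. Therefore
$$T=\operatorname{jdt}^{NL}(T)=Q(uuu\cdots).$$
By (G), the entry $t$ lies in the first $i$ rows of $T$ exactly when $f^{[l]}_{[i]}(t)-f^{[l]}_{[i]}(t-1)=1$. By Proposition 5, this difference is the same at $t$ and at $t+L$ whenever $t>(l-1)L$. This proves the first assertion.

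For optimality, take $u=12\cdots l$, $L=l$, and $T=Q(uuu\cdots)$. This tableau is $L$-periodic, and it has $l$ infinite rows by (5) and (G). A strictly decreasing subsequence of length $l$ first appears at position $(l-1)L+1$. So $(l-1)L+1$ lies in row $l$, while $(l-2)L+1$ does not. ∎

## References

[BBO] P. Biane, P. Bougerol and N. O'Connell, *Littelmann paths and Brownian paths*, Duke Math. J. 130 (2005), 127–167.

[D] C. Defant, *Short proofs in algebraic and enumerative combinatorics*, arXiv:2605.19979.

[H] D. Herden, M. Hunziker, J. Meddaugh, M. R. Sepanski et al., *Chaotic and periodic behavior of jeu de taquin on infinite Young tableaux*, arXiv:2605.24255.

[JK] M. Johnson and M. Kambites, *Tropical representations and identities of plactic monoids*, Trans. Amer. Math. Soc. 374 (2021); arXiv:1906.03991. Lemma numbers refer to the arXiv version.

[NY] M. Noumi and Y. Yamada, *Tropical Robinson–Schensted–Knuth correspondence and birational Weyl group actions*, Adv. Stud. Pure Math. 40 (2004), 371–442.

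[RS] D. Romik and P. Śniady, *Jeu de taquin dynamics on infinite Young tableaux and second class particles*, Ann. Probab. 43 (2015), 682–737.

[S] B. E. Sagan, *The Symmetric Group*, 2nd ed., Graduate Texts in Mathematics 203, Springer, 2001.

[SW] B. E. Sagan and A. N. Wilson, *Centralizers in the plactic monoid*, arXiv:2410.20460. The conjecture number follows its citation in [SZ].

[SZ] B. E. Sagan and C. Zhao, *Properties of plactic monoid centralizers*, arXiv:2512.21401.
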